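\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Gtilde}{\widetilde G}
\newcommand{\Htilde}{\widetilde H}
\newcommand{\Gbar}{\overline G}
\newcommand{\Hbar}{\overline H}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{An elementary construction of localizations with given countable center}
\author{Claude}
\date{Autonomous unpublished manuscript}
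\maketitle

\begin{abstract}
A homomorphism $i:H\to G$ is called a \emph{localization} when composition with $i$ is a bijection $\End G\to\Hom(H,G)$. Motivated by a question of G\"obel and Trlifaj, Flores and Rodr\'iguez found localizations between infinite simple groups which lift to central extensions with any given countable center. Their proof rests on graded small cancellation theory. We give a short proof of their theorem using only amalgams, HNN extensions and the finite groups $\PGL_2(p)$. It needs none of their hypotheses on torsion, and it also shows that every countable abelian group is the center of a localization of a simple group.
\end{abstract}

\section{Introduction}

Localizations of simple groups can be far from simple. Examples with non-trivial center were found by Rodr\'iguez--Scherer--Viruel \cite{RSV}, and G\"obel--Trlifaj \cite[Problem 30.4(4)]{GT} posed the problem of determining the centers that occur. The main theorem of Flores--Rodr\'iguez \cite[Theorem 5.9]{FR} realizes all countable abelian groups, if the source of the localization is allowed to be quasi-simple. The purpose of this paper is to give an elementary proof of that theorem, see Theorem~\ref{main}.

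The only earlier proof that we know is the original one. It takes the target group from an embedding theorem of Obraztsov \cite{Ob}, and its Schur multiplier from Ol'shanskii's results on aspherical presentations. Both depend on the theory of graded diagrams developed in the book \cite{Ol}. It then extends criteria from \cite{RST,RSV} to infinite groups, and treats simple groups, universal central extensions and intermediate extensions by three successive arguments. Obraztsov's embeddings also underlie the recent construction of simple, complete, co-hopfian overgroups by Fournier-Facio \cite{FF}.

Our approach is closer to G\"obel--Rodr\'iguez--Shelah \cite{GRS} and G\"obel--Shelah \cite{GS}. From them we take the plan of building a localization as a chain of amalgams and HNN extensions, in which the union is generated by finite subgroups and certain centralizers stay trivial. As there, simplicity comes from making all elements of infinite order conjugate, an idea of Higman--Neumann--Neumann \cite{HNN}. The groups in \cite{GRS,GS} are uncountable, and their endomorphisms are controlled by set-theoretic principles. We use instead finite groups glued along a self-normalizing subgroup, a source of rigidity exploited by Prze\'zdziecki \cite{P1,P2}. The use of torsion to force completeness goes back to Miller--Schupp \cite{MS}.

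Let $H$ be a complete simple group whose proper subgroups are cyclic, and let $A$ be a quotient of a free abelian group $F$ of countable rank. We will prove the following.
\begin{itemize}
\item[(a)] $H$ has a localization $H\subset G$, where $G$ is simple, complete and co-hopfian, and the Schur multiplier $\Mult(G)$ is isomorphic to $F$.
\item[(b)] The induced map $\Htilde\to\Gtilde$ of universal central extensions is a localization, and $\Gtilde$ has center $F$.
\item[(c)] It induces a localization $\Hbar\subset\Gbar$ between central extensions of $H$ and $G$, where $\Gbar$ has center $A$.
\end{itemize}

The main point is to construct $\Gtilde$ directly, with its center in place from the start. This takes two kinds of steps (Section~3). HNN extensions make any two free pairs of elements conjugate, which gives simplicity and also determines the multiplier (Section~4). Amalgams make $G$ generated by groups $\PGL_2(p)$ that share one subgroup with trivial centralizer, so every non-trivial endomorphism of $G$ is inner. Then (a), (b) and (c) are three cases of a single observation (Section~5).

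\section{Amalgams and self-normalizing subgroups}

As in \cite{FR}, maps act on the right, $g^*$ is the conjugation $x\mapsto x^g=g^{-1}xg$, and $\fz G$ and $\fc_GX$ denote center and centralizer. A group is \emph{complete} if its center is trivial and its automorphisms are inner, and \emph{co-hopfian} if its injective endomorphisms are onto. Countable means finite or countably infinite.

An element $x$ is \emph{free over} a subset $X$ if it has infinite order and $\gen{X,x}=\gen X*\gen x$. In that case, for every $g\in\gen X$, the element $gx$ is free over every subset of $\gen X$.

We recall two facts from Serre's book \cite[Chapter I]{Se}. First, an amalgam $L*_UD$ acts without inversions on a tree, whose vertex stabilizers are the conjugates of $L$ and $D$ and whose edge stabilizers are the conjugates of $U$. The same holds, with $D$ omitted, for an HNN extension of $L$ over $U$. Second, a group has \emph{property FA} if it fixes a vertex whenever it acts without inversions on a tree. This property passes to quotients. It holds for finite groups, and for every finitely generated group which does not map onto $\Z$ and is not an amalgam of two proper subgroups \cite[I.6.1, Theorem 15]{Se}.

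The next lemma is of a standard kind; compare \cite[Section 2]{P1}.

\begin{lemma}\label{normalizer}
Let $L'$ be an amalgam $L*_UD$ or an HNN extension of $L$ over $U$. A self-normalizing subgroup $X$ of $L$ remains self-normalizing in $L'$ in each of the following cases.
\begin{itemize}
\item[(1)] $X$ does not embed in $U$.
\item[(2)] $L'=L*_UD$, where $U=X$ or $U=X*\Z$, and $X$ is finite and self-normalizing in $D$.
\end{itemize}
\end{lemma}

\begin{proof}
The normalizer of $X$ preserves the subtree $T$ fixed by $X$. In case (1), $T$ has no edge, so it is the single vertex $L$. Hence the normalizer lies in $L$.

In case (2), $T$ contains the edge $U$. The edges meeting this one are the cosets $Ug$ with $g\in L\cup D$. If $X$ fixes such an edge, then $gXg^{-1}$ is a finite subgroup of $U$ of order $|X|$, so it equals $X^u$ for some $u\in U$. Now $ug\in L\cup D$ normalizes $X$, whence $ug\in X$ and $Ug=U$. Thus $T$ is a single edge, and the normalizer lies in $U\subseteq L$.
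\end{proof}

From now on $p$ and $q$ denote primes $\ge37$, and $K_p=\PGL_2(p)$. Let $S$ be the symmetric group of degree $4$, which is complete. We use these classical facts.
\begin{itemize}
\item $K_p$ is complete, being the automorphism group of the non-abelian simple group $\PSL_2(p)$ \cite{SW}.
\item $K_p$ has order $p(p^2-1)$ and contains a copy of $S$. The centralizer of each non-trivial element of $K_p$ is cyclic or dihedral, of order at most $2(p+1)$. See \cite[Chapter XII]{Di} and \cite{COT}.
\end{itemize}
Fix an inclusion $S\subseteq K_p$ for each $p$.

\begin{lemma}\label{finite}
Let $p\ne q$ and $D=K_p*_SK_q$.
\begin{itemize}
\item[(1)] $K_p$ does not embed in $K_q$.
\item[(2)] $S$ is self-normalizing in $D$.
\item[(3)] Some $d\in D$ is free over $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The translation $z\mapsto z+1$ in $K_p$ has order $p$ and is conjugate to its square. For an element of order $p$ in $K_q$, the ratio $\lambda$ of the two eigenvalues has order $p$, and $\{\lambda,\lambda^{-1}\}$ is a conjugacy invariant. As $\lambda^2\ne\lambda^{\pm1}$, that element is not conjugate to its square.

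(2) Since $S$ lies in no cyclic or dihedral group, its centralizers in $K_p$ and $K_q$ are trivial. Being complete, $S$ is then self-normalizing in both groups, and Lemma~\ref{normalizer}(2) applies.

(3) At most $23^2\cdot2(p+1)<p(p^2-1)$ elements of $K_p$ conjugate some non-trivial element of $S$ into $S$. So there is $k\in K_p$ with $S\cap S^k=1$, and likewise $l\in K_q$ with $S\cap S^l=1$. Put $d=kl$ and consider a word
\[
s_0d^{\epsilon_1}s_1\cdots d^{\epsilon_n}s_n\qquad(n\ge1,\ s_i\in S,\ \epsilon_i=\pm1)
\]
with $s_i\ne1$ whenever $\epsilon_{i+1}=-\epsilon_i$. Substitute $kl$ for $d$, and regard each subword $ls_il^{-1}$ or $k^{-1}s_ik$ as one letter. After absorbing the remaining $s_i$, the letters alternate between $K_p\setminus S$ and $K_q\setminus S$. By the normal form theorem the word is non-trivial.
\end{proof}

We will also use two easy remarks on a perfect group $P$.
\begin{itemize}
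\item[(P1)] If $X$ is a subgroup with $X\,\fz P=P$, then $X\supseteq[X,X]=P$. So if $P/\fz P$ is simple, every proper normal subgroup of $P$ is central.
\item[(P2)] Two homomorphisms $P\to L$ that agree modulo $\fz L$ are equal, because they differ by a homomorphism $P\to\fz L$.
\end{itemize}
Apart from completeness, the next lemma contains all that we need to know about the group to be localized.

\begin{lemma}\label{source}
Let $H$ be a non-abelian simple group whose proper subgroups are cyclic, and let $\Htilde$ be its universal central extension. Then:
\begin{itemize}
\item[(H1)] $\Htilde$ is finitely generated and has property FA.
\item[(H2)] Every non-trivial homomorphism $\Htilde\to H$ is onto.
\item[(H3)] Every homomorphism $\Htilde\to K_p$ is trivial, and no $K_p$ embeds in $H$.
\end{itemize}
\end{lemma}

\begin{proof}
By (P1), a proper subgroup of $\Htilde$ has cyclic image in $H$, so it is abelian. Hence any two non-commuting elements generate $\Htilde$. If $\Htilde=X*_UY$ with $X$ and $Y$ proper, then $\Htilde$ maps onto the abelian group $X/U\ne1$. Since $\Htilde$ is perfect, this is impossible, and so is an epimorphism onto $\Z$. This proves (H1).

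A non-trivial image of $\Htilde$ is perfect, hence not cyclic, which gives (H2).

A finite group with abelian proper subgroups is solvable \cite{MM}, so $H$ is infinite. Thus the non-trivial images of $\Htilde$ are infinite by (P1), and the finite subgroups of $H$ are cyclic. This proves (H3).
\end{proof}

\section{Infinite simple groups and their endomorphisms}

Fix a complete simple group $H$ satisfying (H1)--(H3), and a countable abelian group $M$.

\begin{definition}
Let $M$ be a central subgroup of a group $E$. An isomorphism $\alpha:U\to V$ between subgroups of $E$ containing $M$ is \emph{admissible} if it is the identity on $M$, and $U/M$ is a free group or an abelian group generated by at most two elements.
\end{definition}

A subgroup of $E$ with trivial center, such as a copy of $H$, $S$ or $K_p$, meets $M$ trivially. We identify it with its image in $E/M$.

\begin{proposition}\label{construction}
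There is a countable group $E$ containing $H$, the central subgroup $M$, and a family $(K_p)_{p\in\Pi}$ whose members share the subgroup $S$, such that the following holds for $G=E/M$.
\begin{itemize}
\item[(1)] Every admissible isomorphism in $E$ is induced by conjugation in $E$.
\item[(2)] For every finite $X\subseteq G$, some element of $G$ is free over $X$.
\item[(3)] The groups $K_p$ $(p\in\Pi)$ generate $G$.
\item[(4)] Every finitely generated subgroup of $G$ with property FA is conjugate into $H$ or into some $K_p$ $(p\in\Pi)$.
\item[(5)] $\fc_GH=\fc_GS=1$.
\end{itemize}
\end{proposition}

\begin{proof}
We build a chain of countable groups $E_0\subseteq E_1\subseteq\cdots$ with $M$ central in each, and write $G_n=E_n/M$. Start with $E_0=M\times(H*S)$. There are two kinds of steps.

\smallskip
(I) Given an admissible $\alpha:U\to V$ in $E_n$, put
\[
E_{n+1}=\gen{E_n,t\mid u^t=u\alpha\ \ (u\in U)}.
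\]
Then $M$ is still central, and $G_{n+1}$ is an HNN extension of $G_n$ over $U/M$. For $\alpha=\mathrm{id}_M$ we get $G_{n+1}=G_n*\gen t$.

\smallskip
(II) Given $x\in E_n$ whose image in $G_n$ is free over $S$, we have $\gen{M,S,x}=M\times(S*\gen x)$. Take two primes $p\ne q$ not used before, and $d\in D=K_p*_SK_q$ as in Lemma~\ref{finite}(3). Identifying $x$ with $d$, put
\[
E_{n+1}=E_n*_{M\times(S*\gen x)}(M\times D).
\]
Again $M$ is central, and $G_{n+1}=G_n*_{S*\Z}D$.

\smallskip
An admissible isomorphism is determined by two elements and their images. So the data $\alpha$ and $x$ available in a group $E_i$ can be listed in a sequence, and they remain available in all later groups. Fix a bijection $n\mapsto(i,j)$ from $\mathbb N$ to $\mathbb N^2$ with $i\le n$, and obtain $E_{n+1}$ from $E_n$ by using the $j$-th item on the list of $E_i$. Let $E=\bigcup E_n$, and let $\Pi$ be the set of primes used.

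Now (1) is clear, and (2) holds because $\mathrm{id}_M$ is on every list.

For (3), let $g\in G$ and take $x$ free over $S\cup\{g\}$. Both $gx$ and $x$ are free over $S$, so by (II) they lie in the subgroup generated by the $K_p$. Hence so does $g$.

A subgroup as in (4) lies in some $G_n$. If $n>0$, property FA conjugates it into $G_{n-1}$, or into $D$ and then into $K_p$ or $K_q$. If $n=0$, it is conjugate into $H$ or into $S\subseteq K_p$. So (4) follows by induction.

For (5) it is enough to see that $H$ and $S$ are self-normalizing in every $G_n$, since their centers are trivial. Neither group embeds in a free or abelian group, so Lemma~\ref{normalizer}(1) covers $G_0$ and the steps (I). It also covers $H$ in the steps (II): the group $H$ has property FA and embeds in neither $S$ nor $\Z$, so it does not embed in $S*\Z$. For $S$ in the steps (II), use Lemmas \ref{finite}(2) and~\ref{normalizer}(2).
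\end{proof}

We keep $E$ and $G$ fixed. For elements of $E$, the words ``free over'' will refer to the images in $G$. Call $x\in E$ \emph{generic} if $xM$ has infinite order, and call a pair $(x,y)$ \emph{generic} if $xM$ and $yM$ freely generate a free group of rank two. In these cases $\gen{M,x}=M\times\gen x$ and $\gen{M,x,y}=M\times\gen{x,y}$, respectively. Hence Proposition~\ref{construction}(1) gives:
\begin{equation}\label{conj}
\text{all generic elements are conjugate in $E$, and so are all generic pairs.}
\end{equation}

\begin{proposition}\label{rigid}
The group $E$ is perfect, $G$ is non-abelian simple, and every non-trivial endomorphism of $G$ is an inner automorphism. In particular, $G$ is complete and co-hopfian.
\end{proposition}

\begin{proof}
The generic elements generate $E$, since $g=(gx)x^{-1}$ with $x$ free over $g$. If a normal subgroup of $E$ contains some $g\notin M$, then for such an $x$ it contains the generic element $[g,x]$, so it equals $E$ by \eqref{conj}. Hence $G$ is simple. As $[E,E]$ contains $H$, it also follows that $E$ is perfect and $G$ is non-abelian.

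A non-trivial endomorphism $\psi$ of $G$ is thus injective. For $p\in\Pi$, the finite group $K_p\psi$ is conjugate to $K_p$, by Proposition~\ref{construction}(4), (H3) and Lemma~\ref{finite}(1). Since $K_p$ is complete, $\psi$ agrees on $K_p$ with $g_p^*$ for some $g_p\in G$. Any two of the maps $g_p^*$ agree on $S$, and $\fc_GS=1$, so all $g_p$ are the same element $g$. The $K_p$ generate $G$, hence $\psi=g^*$.
\end{proof}

\section{Universal central extensions and Schur multipliers}

Recall that a central extension $E\to G$ is universal if and only if $E$ is perfect and every central extension of $E$ splits. Its kernel is then $\Mult(G)=H_2(G;\Z)$; see \cite[\S5]{Mi}. We will define a splitting first on generic elements. The passage from these to all elements is the familiar device behind Weil's theorem on group chunks \cite{We}.

\begin{proposition}\label{universal}
The map $E\to G$ is the universal central extension of $G$. Hence $\Mult(G)\cong M$.
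\end{proposition}

\begin{proof}
Let $Q\to E$ be a central extension with kernel $C$. We must show that it splits. Note that $E$ acts on $Q$ by conjugation. For commuting $a,b\in E$, let $\{a,b\}\in C$ be the commutator of any lifts of $a$ and $b$. This symbol is alternating, multiplicative in each variable, and invariant under simultaneous conjugation. For $a\in M$, the homomorphism $\{a,\cdot\}:E\to C$ is trivial, as $E$ is perfect.

We first show that $\{x,g\}=1$ if $x$ is generic and $g$ commutes with $x$. The group $U=\gen{M,x,g}$ is abelian, and $U/M$ is infinite with two generators. So $U=\gen{M,a}\times\gen b$ for some $a$ and some generic $b$. The map which fixes $\gen{M,a}$ pointwise and sends $b$ to $b^2$ is an admissible isomorphism onto its image, so it is induced by conjugation. Therefore
\[
\{a,b\}=\{a,b^2\}=\{a,b\}^2.
\]
Thus $\{a,b\}=1$, and the symbol is trivial on all of $U$.

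Next choose a generic $x_0$ with a lift $w\in Q$, and put $\widehat x=w^g$ for $x=x_0^g$. This is well defined by the last paragraph. By \eqref{conj} it assigns a lift to every generic element, compatibly with conjugation. For a generic pair $(x,y)$ we have $\widehat{xy}=\widehat x\,\widehat y\,c$ with $c\in C$, and by \eqref{conj} the element $c$ does not depend on the pair. Replacing every $\widehat x$ by $\widehat x\,c$, we obtain
\begin{equation}\label{mult}
\widehat{xy}=\widehat x\,\widehat y\qquad\text{for all generic pairs }(x,y).
\end{equation}

Finally, for $g\in E$ choose $x$ free over $g$ and define the lift
\[
g\sigma=\widehat{gx}\;\widehat x^{\,-1}.
\]
If $y$ is free over $g$ and $x$ jointly, then $(gx,x^{-1}y)$ and $(x,x^{-1}y)$ are generic pairs, and \eqref{mult} gives $\widehat{gy}\;\widehat y^{\,-1}=\widehat{gx}\;\widehat x^{\,-1}$. Any two choices of $x$ can be compared with a common $y$, so $g\sigma$ does not depend on $x$. Given $g,h\in E$, take $x$ free over $g$ and $h$ jointly. Then $hx$ is free over $g$, and
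\[
(gh)\sigma=\bigl(\widehat{ghx}\;\widehat{hx}^{\,-1}\bigr)\bigl(\widehat{hx}\;\widehat x^{\,-1}\bigr)=(g\sigma)(h\sigma).
\]
So $\sigma$ is a splitting.
\end{proof}

\section{Centers and localizations of simple groups}

Let $N$ be any subgroup of $M$ and put $\Gbar=E/N$. This group is perfect and contains $H$. Its center is $M/N$, the kernel of the projection $\pi:\Gbar\to G$.

\begin{proposition}\label{localization}
The inclusion $H\subset\Gbar$ and the composite $\Htilde\to H\subset\Gbar$ are localizations.
\end{proposition}

\begin{proof}
Let $j:P\to\Gbar$ be one of these two maps or the identity of $\Gbar$. We claim that every non-trivial homomorphism $\varphi:P\to\Gbar$ has the form $jg^*$ with $g\in\Gbar$. Since $P$ is perfect, $\varphi\pi$ is non-trivial. By (P2) it suffices to show that $\varphi\pi$ is $j\pi$ followed by an inner automorphism of $G$.

Let $P=\Htilde$. By Proposition~\ref{construction}(4) and (H1)--(H3), the image of $\varphi\pi$ is a conjugate $H^x$ of $H$. This group has trivial center, so $\varphi\pi$ induces an isomorphism $H\to H^x$. As $H$ is complete, this isomorphism is conjugation by an element of $G$, as required. The case $P=H$ follows by composing with the epimorphism $\Htilde\to H$.

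Let $P=\Gbar$. By (P1) the kernel of $\varphi\pi$ is central, so $\varphi\pi$ is non-trivial on $H$. By the previous case it maps $H$ onto a conjugate of $H$. Since $\fc_GH=1$, it kills $\fz\Gbar$. Hence it induces a non-trivial endomorphism of $G$, which is inner by Proposition~\ref{rigid}. The claim is proved.

Now let $P=H$ or $\Htilde$. By the claim, $\End\Gbar$ consists of the trivial map and the maps $g^*$, while $\Hom(P,\Gbar)$ consists of the trivial map and the non-trivial maps $jg^*$. If $jg^*=jh^*$, then $(gh^{-1})\pi\in\fc_GH=1$, so $g^*=h^*$. Thus composition with $j$ is a bijection $\End\Gbar\to\Hom(P,\Gbar)$.
\end{proof}

We can now prove \cite[Theorem 5.9]{FR}. It is assumed there, in addition, that $H$ is countable, co-hopfian and without involutions, and that $H$ is torsion-free or has exponent dividing some $m>10^{75}$. We do not need these assumptions.

\begin{theorem}\label{main}
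Let $H$ be a complete simple group whose proper subgroups are cyclic. Let $F$ be free abelian of countable rank, and let $A$ be a quotient of $F$.
\begin{itemize}
\item[(a)] There is a localization $H\subset G$ such that $G$ is simple, complete and co-hopfian, and $\Mult(G)\cong F$.
\item[(b)] Its lift $\Htilde\to\Gtilde$ to the universal central extensions is a localization, and $\fz\Gtilde\cong F$.
\item[(c)] Let $\Gbar$ be the quotient of $\Gtilde$ by the kernel of $F\to A$, and let $\Hbar$ be the image of $\Htilde$ in $\Gbar$. Then $\Hbar\subset\Gbar$ is a localization lifting $H\subset G$, and $\fz\Gbar\cong A$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{source} we can carry out the construction for $H$ and $M=F$. By Propositions \ref{rigid} and~\ref{universal}, the group $G$ has the properties listed in (a), and $\Gtilde=E$. The composite $\Htilde\to H\subset E$ lifts $H\subset G$, and by (P2) it is the only lift. In particular $\Hbar=H$. Now apply Proposition~\ref{localization} with $N=F$ for (a), with $N=1$ for (b), and with $N=\ker(F\to A)$ for (c).
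\end{proof}

Since $\Hbar=H$, the source in (c) is simple, not just quasi-simple. In \cite[Corollary 5.10]{FR} a simple source is obtained under the extra hypothesis $\Mult(H)=1$, and the existence of a suitable $H$ is left open. Our argument even allows a finite source.

\begin{corollary}
Every countable abelian group $A$ is the center of a countable localization of the Mathieu group $\mathrm M_{11}$.
\end{corollary}

\begin{proof}
The simple group $H=\mathrm M_{11}$ is complete, has trivial multiplier and order $2^4\cdot3^2\cdot5\cdot11$, and contains $\Z/3\times\Z/3$ \cite{At}. So $\Htilde=H$, and (H1) and (H2) are clear. No $p\ge37$ divides $|H|$, and the description of centralizers in $K_p$ shows that $K_p$ does not contain $\Z/3\times\Z/3$. This gives (H3). Apply Proposition~\ref{localization} with $M=A$ and $N=1$.
\end{proof}

\begin{remark}
The group $G$ used in \cite{FR} has further features, which are not part of the statement of the theorem: it has no involutions, and its exponent and its subgroups are tightly restricted. Our group does not share them. Also, each step (II) uses up two primes, so the construction does not reach the uncountable case of the problem of G\"obel and Trlifaj.
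\end{remark}

\end{document}
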